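# A short proof of the classification of KE-closed subcategories, and its extension to all noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Saito proved that, over a commutative noetherian ring, a category of finitely generated modules closed under kernels and extensions is determined by its depth function. Over an $(S_2)$-excellent ring they showed that the functions which occur are exactly the 2-Bass functions. We give a short proof of their theorem. Its hardest part reduces to primary decomposition and one pullback. We also determine which functions occur over an arbitrary commutative noetherian ring.

## 1. Introduction

Let $R$ be a commutative noetherian ring and $\operatorname{mod}R$ the category of finitely generated $R$-modules. Subcategories are full, closed under isomorphism, and contain $0$. An extension-closed subcategory is

- *KE-closed* if it is closed under kernels of morphisms between its objects;
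- a *torsion-free class* if it is closed under submodules;
- *Serre* if it is closed under submodules and quotients.

Write $\kappa(\mathfrak p)$ for the residue field at a prime $\mathfrak p$. Put $d_{\mathfrak p}(M)=\operatorname{depth}_{R_{\mathfrak p}}M_{\mathfrak p}$, which is $\infty$ when $M_{\mathfrak p}=0$. Thus $d_{\mathfrak p}(M)=0$ if and only if $\mathfrak p\in\operatorname{Ass}M$. For a subcategory $\mathcal X$ and a function $f\colon\operatorname{Spec}R\to\mathbb N\cup\{\infty\}$, set
$$
f_{\mathcal X}(\mathfrak p)=\min_{X\in\mathcal X}d_{\mathfrak p}(X),\qquad
\mathcal X_f=\{M\in\operatorname{mod}R : d_{\mathfrak p}(M)\ge f(\mathfrak p)\text{ for all }\mathfrak p\}.
$$

A prime $\mathfrak q$ *covers* $\mathfrak p$ if $\mathfrak p\subsetneq\mathfrak q$ and no prime lies strictly between them. For $\Phi\subseteq\operatorname{Spec}R$, let $\Phi^{\rm up}$ be the set of primes containing a member of $\Phi$, and $\Phi^{\rm cov}$ the set of primes covering one. Put $\operatorname{dom}f=\{\mathfrak p:f(\mathfrak p)<\infty\}$. Following [KS2], $f$ is an *$n$-Bass function* if its finite values are at most $n$ and

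- **(B1)** $\operatorname{dom}f$ is specialization-closed;
- **(B2)** $f$ vanishes at the minimal elements of $\operatorname{dom}f$;
- **(B3)** $f(\mathfrak q)\le f(\mathfrak p)+1$ whenever $\mathfrak p,\mathfrak q\in\operatorname{dom}f$ and $\mathfrak q$ covers $\mathfrak p$.

The ring $R$ is *$(S_2)$-excellent* [Č] if it is universally catenary, the formal fibres of its local rings are $(S_2)$, and every finitely generated $R$-algebra has open $(S_2)$-locus.

The following is the full statement of [KS2, Theorem A].

**Theorem A (Kobayashi–Saito).**

1. The assignments $\mathcal X\mapsto f_{\mathcal X}$ and $f\mapsto\mathcal X_f$ are maps between the KE-closed subcategories and the 2-Bass functions. Every KE-closed $\mathcal X$ satisfies $\mathcal X_{f_{\mathcal X}}=\mathcal X$.
2. These maps restrict to inverse bijections between torsion-free classes and 1-Bass functions, and between Serre subcategories and 0-Bass functions.
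3. The map $f\mapsto(f^{-1}\{0\},f^{-1}\{0,1\})$ is a bijection from the 2-Bass functions to the *2-Bass sequences*, that is, the pairs $(\Phi,\Psi)$ with $\Phi\cup\Phi^{\rm cov}\subseteq\Psi\subseteq\Phi^{\rm up}$. The 1-Bass functions correspond to the pairs $(\Phi,\Phi^{\rm up})$ with $\Phi$ arbitrary, and the 0-Bass functions to those with $\Phi$ specialization-closed.
4. If $R$ is $(S_2)$-excellent, the maps in (1) are inverse bijections.

### Previous work

Serre subcategories were classified by Gabriel [G], and torsion-free classes by Takahashi [T1]. Kobayashi and Saito [KS1] proved that KE-closed subcategories are torsion-free classes when $\dim R\le1$.

To my knowledge, the only previous proof of Theorem A is that of [KS2]. Its main difficulty is the equality $\mathcal X_{f_{\mathcal X}}=\mathcal X$, which occupies §§3–5 there. That argument uses a local-to-global principle, induction on dimension, a study of centres of endomorphism rings, and descent along a chain of finite ring extensions. It also relies on [KS1], on [T1], and on Takahashi's description of dominant resolving subcategories [T2]. Part (4) is deduced there from Česnavičius's $(S_2)$-ification theorem [Č].

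### What is new

The first contribution is a proof of Theorem A that needs none of those tools. The equality $\mathcal X_{f_{\mathcal X}}=\mathcal X$ is proved in §2 by two elementary lemmas. The key point is that if $f_{\mathcal X}(\mathfrak p)\le 1$, then $\mathcal X$ is closed under kernels of maps to $\kappa(\mathfrak p)$. The theorems of Gabriel and Takahashi come out as consequences.

The second contribution removes the hypothesis on $R$. Together with Theorem A(1), the next result classifies the KE-closed subcategories over every commutative noetherian ring.

**Theorem B.** A 2-Bass function $f$ equals $f_{\mathcal X}$ for some KE-closed $\mathcal X$ if and only if the following hold for every prime $\mathfrak p$ with $f(\mathfrak p)=0$. Here $D=R/\mathfrak p$ and $T=\{\mathfrak q\supseteq\mathfrak p:f(\mathfrak q)=2\}$.

- **(C1)** $d_{\mathfrak q}(D)\ge2$ for all but finitely many $\mathfrak q\in T$.
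- **(C2)** For every $\mathfrak q\in T$, each associated prime $P$ of the completion $\widehat{D_{\mathfrak q}}$ satisfies $\dim\widehat{D_{\mathfrak q}}/P\ge2$.

### Standard facts

We use the depth lemma [BH, 1.2.9] and three facts about finitely generated modules.

**(F1)** *Every $M$ embeds in $\bigoplus_{\mathfrak p\in\operatorname{Ass}M}L(\mathfrak p)$, where $L(\mathfrak p)$ is an $R_{\mathfrak p}$-module of finite length.*

Indeed, take a minimal primary decomposition $0=\bigcap Q(\mathfrak p)$ in $M$ and put $L(\mathfrak p)=(M/Q(\mathfrak p))_{\mathfrak p}$.

**(F2)** *Let $N\subseteq X$ with $d_{\mathfrak p}(X)\ge2$. Then $d_{\mathfrak p}(N)\ge2$ if and only if $\mathfrak p\notin\operatorname{Ass}(X/N)$.*

Indeed, over $R_{\mathfrak p}$ the long exact sequence gives $\operatorname{Hom}(\kappa(\mathfrak p),N_{\mathfrak p})=0$ and $\operatorname{Ext}^1(\kappa(\mathfrak p),N_{\mathfrak p})\cong\operatorname{Hom}(\kappa(\mathfrak p),(X/N)_{\mathfrak p})$.

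**(F3)** *Over a noetherian local ring $A$, one has $\operatorname{depth}M\le\dim A/P$ for every $P\in\operatorname{Ass}M$* [BH, 1.2.13].

Sections 2 and 3 need nothing deeper. Section 4 also uses basic local cohomology and a few textbook theorems, stated where they are applied.

## 2. A KE-closed subcategory is determined by depth

In this section $\mathcal X$ is KE-closed and $f=f_{\mathcal X}$.

**Lemma 1.** If $M\in\operatorname{mod}R$ and $f$ vanishes on $\operatorname{Ass}M$, then $M$ embeds in an object of $\mathcal X$.

*Proof.* Fix $\mathfrak p\in\operatorname{Ass}M$. Let $\mathcal X_{\mathfrak p}$ consist of the $R_{\mathfrak p}$-modules isomorphic to $X_{\mathfrak p}$ for some $X\in\mathcal X$. The functors $\operatorname{Hom}$ and $\operatorname{Ext}^1$ on $\operatorname{mod}R$ commute with localization. So every morphism or extension class between $X_{\mathfrak p}$ and $X'_{\mathfrak p}$ is, up to a unit of $R_{\mathfrak p}$, the localization of one between $X$ and $X'$. Multiplying by a unit changes neither the kernel of a morphism nor the middle term of an extension. Hence $\mathcal X_{\mathfrak p}$ is KE-closed.

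Since $f(\mathfrak p)=0$, some $Z\in\mathcal X_{\mathfrak p}$ has nonzero socle. The socle is the kernel of the map $Z\to Z^r$ given by generators of $\mathfrak p$, and $\kappa(\mathfrak p)$ is the kernel of an endomorphism of the socle. Thus $\mathcal X_{\mathfrak p}$ contains $\kappa(\mathfrak p)$, and hence all $R_{\mathfrak p}$-modules of finite length.

By (F1), $M$ therefore embeds in $\bigoplus_{\mathfrak p\in\operatorname{Ass}M}X(\mathfrak p)_{\mathfrak p}$ for some $X(\mathfrak p)\in\mathcal X$. As $M$ is finitely presented, each component $M\to X(\mathfrak p)_{\mathfrak p}$ factors through $X(\mathfrak p)$ after multiplication by an element outside $\mathfrak p$. This multiplication does not change its kernel, so the resulting map $M\to\bigoplus X(\mathfrak p)$ is injective. ∎

**Lemma 2.** If $f(\mathfrak p)\le1$ and $X\in\mathcal X$, then the kernel of every $R$-linear map $u\colon X\to\kappa(\mathfrak p)$ belongs to $\mathcal X$.

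*Proof.* After clearing denominators, we may regard $u$ as a map to $R/\mathfrak p$. If $f(\mathfrak p)=0$, then $R/\mathfrak p$ embeds in an object of $\mathcal X$, and we are done.

If $f(\mathfrak p)=1$, choose $Z\in\mathcal X$ with $d_{\mathfrak p}(Z)=1$. Then $\operatorname{Ext}^1_R(R/\mathfrak p,Z)_{\mathfrak p}\ne0$, so there is an exact sequence
$$0\to Z\to Y\to R/\mathfrak p\to0$$
whose localization at $\mathfrak p$ does not split. A copy of $\kappa(\mathfrak p)$ in $Y_{\mathfrak p}$ would meet $Z_{\mathfrak p}$ trivially, and so would split the localized sequence. Hence $\mathfrak p\notin\operatorname{Ass}Y$, which gives $\operatorname{Ass}Y\subseteq\operatorname{Ass}Z$. By Lemma 1, $Y$ embeds in some $X'\in\mathcal X$.

The pullback $W=X\times_{R/\mathfrak p}Y$ fits into exact sequences
$$0\to Z\to W\to X\to0,\qquad 0\to\ker u\to W\to Y.$$
The first shows that $W\in\mathcal X$. The second shows that $\ker u\cong\ker(W\to Y\hookrightarrow X')$, which lies in $\mathcal X$. ∎

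**Theorem 3.** $\mathcal X=\mathcal X_f$.

*Proof.* Clearly $\mathcal X\subseteq\mathcal X_f$. Let $M\in\mathcal X_f$. Then $f$ vanishes on $\operatorname{Ass}M$, so by Lemma 1 we may assume $M\subseteq X$ with $X\in\mathcal X$.

If $f(\mathfrak p)\ge2$, then both $M$ and $X$ have depth at least $2$ at $\mathfrak p$, so $\mathfrak p\notin\operatorname{Ass}(X/M)$ by (F2). Applying (F1) to $X/M$, we see that $M$ is the kernel of a map $v\colon X\to L$, where $L$ has a filtration
$$L=L_0\supseteq L_1\supseteq\dots\supseteq L_m=0,\qquad L_i/L_{i+1}\cong\kappa(\mathfrak p_i),\quad f(\mathfrak p_i)\le1.$$
Put $X_i=v^{-1}(L_i)$. Then $X_0=X$, and $X_{i+1}$ is the kernel of a map $X_i\to\kappa(\mathfrak p_i)$. By Lemma 2, every $X_i$ lies in $\mathcal X$. In particular $M=X_m\in\mathcal X$. ∎

## 3. Bass functions

*Proof of Theorem A(3).* Let $f$ take values in $\{0,1,2,\infty\}$, and put $\Phi=f^{-1}\{0\}$ and $\Psi=f^{-1}\{0,1\}$. Since primes satisfy the descending chain condition, (B1) and (B2) together say that $\operatorname{dom}f=\Phi^{\rm up}$. Condition (B3) is automatic unless $f(\mathfrak p)=0$. Therefore
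$$
f\text{ is 2-Bass}\iff\operatorname{dom}f=\Phi^{\rm up}\ \text{ and }\ \Phi^{\rm cov}\subseteq\Psi. \tag{$*$}
$$
This gives the bijection. Its inverse assigns the values $0,1,2$ on $\Phi$, $\Psi\setminus\Phi$, $\Phi^{\rm up}\setminus\Psi$ respectively, and $\infty$ elsewhere. The function is 1-Bass exactly when $\Psi=\Phi^{\rm up}$, and 0-Bass exactly when $\Phi=\Phi^{\rm up}$. ∎

**Lemma 4.**

(a) If $f$ is 2-Bass (respectively 1-Bass, 0-Bass), then $\mathcal X_f$ is KE-closed (respectively a torsion-free class, Serre).

(b) If $\mathcal X$ is KE-closed (respectively a torsion-free class, Serre), then $f_{\mathcal X}$ is 2-Bass (respectively 1-Bass, 0-Bass).

*Proof.* (a) Each condition $d_{\mathfrak p}\ge n$ is preserved by extensions. It passes to submodules and quotients if $n\in\{0,\infty\}$, and to submodules if $n=1$. If $n=2$, it passes to kernels by (F2), because $\mathfrak p$ is not associated to the target and hence not to the image.

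(b) Let $f=f_{\mathcal X}$. Then $\Phi=\bigcup_{X\in\mathcal X}\operatorname{Ass}X$, so $\operatorname{dom}f=\bigcup_{X\in\mathcal X}\operatorname{Supp}X=\Phi^{\rm up}$. Also $\Phi^{\rm cov}\subseteq\Psi$ by (F3). By $(*)$, it remains to bound the finite values of $f$.

Let $X\in\mathcal X$ with $X_{\mathfrak p}\ne0$. By Nakayama's lemma, $\mathfrak p\in\operatorname{Ass}(X/\mathfrak pX)$. So $f(\mathfrak p)=0$ if $\mathcal X$ is Serre. By (F2), $X$ and $\mathfrak pX$ cannot both have depth at least $2$ at $\mathfrak p$. So $f(\mathfrak p)\le1$ if $\mathcal X$ is a torsion-free class.

In general, generators of $\mathfrak p$ give a map $X^r\to X$ with image $\mathfrak pX$ and with kernel in $\mathcal X$. If $f(\mathfrak p)\ge3$, the depth lemma gives $d_{\mathfrak p}(\mathfrak pX)\ge2$, contradicting the previous paragraph. ∎

Theorem 3 and Lemma 4 prove **Theorem A(1)**. The next lemma shows that, to realize a 2-Bass function, it is enough to realize its zeros.

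**Lemma 5.** Let $f$ be 2-Bass. Suppose that every prime $\mathfrak p$ with $f(\mathfrak p)=0$ is associated to some module in $\mathcal X_f$. Then $f_{\mathcal X_f}=f$.

*Proof.* The function $g=f_{\mathcal X_f}$ is 2-Bass by Lemma 4, and $g\ge f$. By hypothesis $f$ and $g$ have the same zeros, so by $(*)$ they have the same domain. It remains to show that $f(\mathfrak q)=1$ implies $g(\mathfrak q)\le1$.

Choose $X\in\mathcal X_f$ with $X_{\mathfrak q}\neq0$. By Nakayama's lemma there is a nonzero map $X\to\kappa(\mathfrak q)$. Its kernel $N$ satisfies $\operatorname{Ass}(X/N)=\{\mathfrak q\}$.

If $f(\mathfrak r)\ne2$, the condition $d_{\mathfrak r}\ge f(\mathfrak r)$ passes from $X$ to every submodule. If $f(\mathfrak r)=2$, then $\mathfrak r\ne\mathfrak q$, and the condition passes to $N$ by (F2). Thus $N\in\mathcal X_f$. By (F2) again, $X$ and $N$ cannot both have depth at least $2$ at $\mathfrak q$. Hence $g(\mathfrak q)\le1$. ∎

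*Proof of Theorem A(2).* If $f$ is 1-Bass and $f(\mathfrak p)=0$, then $f\le1$ on $V(\mathfrak p)$, so $R/\mathfrak p\in\mathcal X_f$. Lemma 5 gives $f_{\mathcal X_f}=f$. This applies in particular to 0-Bass functions. Theorem 3 and Lemma 4 complete the proof. ∎

**Remark.** If $f$ is 2-Bass and $f(\mathfrak p)=0$, then every nonzero finitely generated $(S_2)$-module over $R/\mathfrak p$, in the sense of [KS2], lies in $\mathcal X_f$ and has $\mathfrak p$ as an associated prime. For $(S_2)$-excellent $R$, [KS2] obtains such modules from [Č]. With that same input, Lemma 5 already finishes the proof of Theorem A. The next section replaces this input by a direct argument, which also proves Theorem B.

## 4. Which functions occur

We need a classical finiteness statement; see [EGA, §5.11] and [Ko]. We include its proof.

**Lemma 6.** Let $(A,\mathfrak m)$ be a noetherian local ring with $\dim\widehat A/P\ge2$ for all $P\in\operatorname{Ass}\widehat A$. Then $H^1_{\mathfrak m}(I)$ has finite length for every ideal $I$.

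*Proof.* Completion does not change this local cohomology module, so we may assume that $A$ is complete. By Cohen's structure theorem, $A$ is a quotient of a complete regular local ring $S$, say of dimension $n$. By local duality [BH, 3.5.8], $H^1_{\mathfrak m}(I)$ is the Matlis dual of $E=\operatorname{Ext}^{n-1}_S(I,S)$.

Suppose that $E_Q\ne0$ for a nonmaximal prime $Q$ of $S$. The Auslander–Buchsbaum formula gives
$$n-1\le\operatorname{pd}_{S_Q}I_Q=\operatorname{ht}Q-\operatorname{depth}I_Q.$$
Hence $\operatorname{ht}Q=n-1$ and $Q\in\operatorname{Ass}_SI\subseteq\operatorname{Ass}_SA$. Then $\dim S/Q=1$, contrary to the hypothesis. So $E$ has finite length, and so does its Matlis dual. ∎

*Proof of Theorem B.* Fix $\mathfrak p$ with $f(\mathfrak p)=0$, and let $D$ and $T$ be as in the statement.

*Necessity.* If $f=f_{\mathcal X}$, then $D$ embeds in some $X\in\mathcal X$, and $d_{\mathfrak q}(X)\ge2$ for all $\mathfrak q\in T$. By (F2), each $\mathfrak q\in T$ with $d_{\mathfrak q}(D)\le1$ lies in the finite set $\operatorname{Ass}(X/D)$. This is (C1). For $\mathfrak q\in T$, the module $\widehat{D_{\mathfrak q}}$ embeds in $\widehat{X_{\mathfrak q}}$, which has depth at least $2$. So (F3) gives (C2).

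*Sufficiency.* Let $K$ be the fraction field of $D$. A *fractional ideal* is a nonzero finitely generated $D$-submodule $M$ of $K$. For such an $M$, put
$$B(M)=\{\mathfrak q\in T:d_{\mathfrak q}(M)\le1\}.$$
We have $\operatorname{Ass}_RM=\{\mathfrak p\}$, and $f\le2$ on $\operatorname{Supp}M=V(\mathfrak p)$. Thus $M\in\mathcal X_f$ as soon as $B(M)=\emptyset$. By Lemma 5, it suffices to find one such $M$.

Every fractional ideal $M$ is isomorphic to an ideal $I$ of $D$, and (F2) gives
$$B(M)\subseteq B(D)\cup\operatorname{Ass}_R(D/I).$$
So $B(M)$ is finite by (C1), and its Zariski closure is $B(M)^{\rm up}$. Since $\operatorname{Spec}R$ is noetherian, we can choose $M$ with this closure minimal. Suppose that $B(M)$ is nonempty, and let $\mathfrak q$ be a minimal element of it.

As $\mathfrak q\supsetneq\mathfrak p$, some element of $\mathfrak q$ acts invertibly on $K$. Hence $H^i_{\mathfrak q}(K)=0$ for all $i$, and every fractional ideal $N$ satisfies
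$$H^0_{\mathfrak q}(N_{\mathfrak q})=0,\qquad H^1_{\mathfrak q}(N_{\mathfrak q})\cong\Gamma_{\mathfrak q}(K/N_{\mathfrak q})=\Gamma_{\mathfrak q}(K/N)_{\mathfrak q},$$
where $\Gamma_{\mathfrak q}$ denotes $\mathfrak q$-power torsion.

By (C2) and Lemma 6, $\Gamma_{\mathfrak q}(K/M)_{\mathfrak q}$ has finite length. It is therefore generated over $D_{\mathfrak q}$ by finitely many elements of $\Gamma_{\mathfrak q}(K/M)$. Let $M'$ be the fractional ideal generated by $M$ and representatives of these elements.

Then $M'/M$ is supported in $V(\mathfrak q)$. Moreover, $K/M'_{\mathfrak q}$ is the quotient of $K/M_{\mathfrak q}$ by its $\mathfrak q$-power torsion, so it has no such torsion. Hence $H^1_{\mathfrak q}(M'_{\mathfrak q})=0$, and so $d_{\mathfrak q}(M')\ge2$. It follows that
$$B(M')\subseteq B(M)^{\rm up}\setminus\{\mathfrak q\}.$$
The right side is specialization-closed because $\mathfrak q$ is minimal in $B(M)$. Thus $B(M')^{\rm up}\subsetneq B(M)^{\rm up}$, contradicting the choice of $M$. ∎

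*Proof of Theorem A(4).* Let $R$ be $(S_2)$-excellent and let $f$ be 2-Bass. By Theorem A(1) and Theorem B, it suffices to check (C1) and (C2). By $(*)$, a prime $\mathfrak q\in T$ neither equals nor covers $\mathfrak p$, so $\dim D_{\mathfrak q}\ge2$.

The $(S_2)$-locus of $D$ is open and contains the generic point. So $D[1/a]$ is $(S_2)$ for some nonzero $a\in D$. If $\mathfrak q\in T$ and $d_{\mathfrak q}(D)\le1$, then $a\in\mathfrak qD$, and hence $\mathfrak q$ lies in the finite set $\operatorname{Ass}_R(D/aD)$. This gives (C1).

By flatness, every associated prime of $\widehat{D_{\mathfrak q}}$ lies over the zero ideal of $D$. It therefore gives an associated prime of the localization
$$\widehat{D_{\mathfrak q}}\otimes_DK=\widehat{R_{\mathfrak q}}\otimes_R\kappa(\mathfrak p).$$
This formal fibre is $(S_1)$, so the prime is minimal. By Ratliff's theorem [M, Theorem 31.7], the completion of a universally catenary noetherian local domain is equidimensional. So every minimal prime $P$ of $\widehat{D_{\mathfrak q}}$ has $\dim\widehat{D_{\mathfrak q}}/P=\dim D_{\mathfrak q}\ge2$. This gives (C2). ∎

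The proof used only that $R$ is universally catenary, that its formal fibres are $(S_1)$, and that each $\operatorname{Spec}R/\mathfrak p$ has a nonempty open subset that is $(S_2)$.

### Attribution of ideas

- The fact that localization preserves KE-closedness, reproved in Lemma 1, is in [KS2, §3].
- The case $f(\mathfrak p)=0$ of the filtration argument corresponds to [KS1, Proposition 3.1] combined with [T1]. The new step is the case $f(\mathfrak p)=1$ of Lemma 2.
- The kernels used in Lemmas 4 and 5 are adapted from [KS2, §6.1].
- Enlarging a module to kill its first local cohomology is the classical method of $(S_2)$-ification; see [EGA], [Ko] and [Č]. Lyu [L] studies finite $(S_2)$-ifications under the weaker hypotheses just listed.
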